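\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\roman*)},font=\upshape}

\newcommand{\FF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fU}{\mathfrak U}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathrm L}
\newcommand{\UU}{\mathrm U}
\newcommand{\OO}{\mathrm O}
\newcommand{\Sy}{\mathrm S}
\newcommand{\Tits}{{}^2\mathrm F_4(2)'}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}

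\begin{document}

\title[Independence of non-nilpotent pairs]{Finite groups in which\\ every non-nilpotent pair is independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two distinct elements of a finite group are \emph{independent} if some minimal generating set contains both. Freedman, Lucchini, Nemmi and Roney-Dougal determined the groups in which any two elements, neither a power of the other, are independent. We ask for independence only of the pairs that generate a non-nilpotent subgroup. We prove that this already forces the group to be soluble of Fitting length at most four, which is sharp, and we give necessary and sufficient structural conditions for it. We do the same for non-commuting pairs and for pairs generating a non-cyclic subgroup. For non-supersoluble pairs there is no such theorem, since every finite group then occurs as a quotient. The main step is to show that every finite insoluble group has elements $x$ and $y$, generating a non-nilpotent subgroup, such that $y$ lies in every maximal subgroup containing $x$.
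\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group. A generating set for $G$ is \emph{minimal} if none of its elements can be omitted. Two elements of $G$ are \emph{independent} if they are distinct and belong to a common minimal generating set, and are \emph{dependent} otherwise. The independent pairs are the edges of Lucchini's independence graph \cite{ind}.

An element is never independent of its own powers. If $G$ has no other dependent pairs, then it is said to have the \emph{independence property}. Freedman, Lucchini, Nemmi and Roney-Dougal \cite[Theorem 5]{flnr} proved that such a group is supersoluble, and determined its structure. Their hypothesis says that every dependent pair is joined in the power graph. That graph is the first in a much studied chain \cite{cam}, which continues with the enhanced power graph, the commuting graph and the nilpotent graph. In this paper we find how far along the chain the theorem extends.

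Let $\fC\subset\fA\subset\fN\subset\fU$ be the classes of cyclic, abelian, nilpotent and supersoluble groups. For one of these classes $\fX$, we call $G$ \emph{$\fX$-independent} if $x$ and $y$ are independent whenever $\gen{x,y}\notin\fX$. The independence property implies $\fC$-independence, and the condition becomes weaker as $\fX$ grows. We write $F(G)$ and $\Phi(G)$ for the Fitting and Frattini subgroups.

\begin{mainthm}\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}
\item If $G$ is $\fN$-independent, then $G$ is soluble and $G/F(G)$ has a normal $2$-subgroup with supersoluble quotient. So $G$ has Fitting length at most $4$.
\item If $G$ is $\fA$-independent, then $G$ has an abelian normal subgroup with supersoluble quotient. So $G$ has Fitting length at most $3$.
\item If $G$ is $\fC$-independent, then $G$ is supersoluble.
\end{enumerate}
The bounds $4$ and $3$ are attained. Moreover, every finite group is a quotient of a finite $\fU$-independent group.
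\end{mainthm}

Let $\M_G(x)$ be the set of maximal subgroups of $G$ containing $x$, and let $\Phi_G(x)$ be their intersection (or $G$, if there are none). Each element of $\Phi_G(x)$ is dependent on $x$, so the solubility in Theorem~\ref{thm:main} follows from the next result.

\begin{mainthm}\label{thm:insol}
Every finite insoluble group $G$ has elements $x$ and $y$ such that $y\in\Phi_G(x)$ and $\gen{x,y}$ is not nilpotent.
\end{mainthm}

For almost simple groups, a non-commuting pair with $y\in\Phi_G(x)$ was found in \cite[Theorem 3]{flnr}. Lucchini \cite{cim} used it to prove that $G$ is supersoluble if $\Phi_G(x)=\gen x$ for all $x$, and classified these groups. This extended the work in \cite{men,bt,dmt} on groups whose proper subgroups are all intersections of maximal subgroups. By Theorem~\ref{thm:insol}, solubility needs only the nilpotency of each $\Phi_G(x)$. Like these earlier results, ours depends on the classification of finite simple groups. For most simple groups we use the elements constructed in \cite{flnr}.

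We now describe the three classes of groups in Theorem~\ref{thm:main}. By a \emph{module} for a group $H$ we mean a non-trivial irreducible $\FF_pH$-module $V$, for some prime $p$. Dimensions are taken over the field $\End_H(V)$. A linear group on $V$ is \emph{semiregular} (respectively, \emph{$p'$-semiregular}) if its non-identity elements (respectively, $p'$-elements) fix no non-zero vector. Our groups have the form
\begin{equation}\label{eq:form}
G=W\rtimes H,\qquad W=V_1^{n_1}\times\dots\times V_r^{n_r},
\end{equation}
where $H$ is soluble, $r\ge0$, each $n_i\geq 1$, and the $V_i$ are pairwise non-isomorphic modules for $H$. Let $p_i$ be the characteristic of $V_i$, and let $A_i:=H/C_H(V_i)$. For a module $V$ put $\delta(V):=\dim H^1(G,V)$. This is the number of complemented factors isomorphic to $V$ in a chief series of $G$ (see \cite{ag}), so $\delta_i:=\delta(V_i)$ equals $n_i$ unless $V_i$ is also a chief factor of $H$. For $h\in H$, set
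\begin{gather*}
I_h:=\{i\mid C_{V_i}(h)\ne0\},\qquad J_h:=\{i\mid \dim C_{V_i}(h)<\delta_i\},\\
D(h):=\{k\in\Phi_H(h)\mid C_{V_i}(h)\le C_{V_i}(k)\text{ for all }i\in J_h\}.
\end{gather*}

\begin{mainthm}\label{thm:C}
A finite group is $\fC$-independent if and only if it has the form \eqref{eq:form}, where $H$ is nilpotent and the following hold.
\begin{enumerate}[label={(\alph*)}]
\item The orders $|V_i|$ are distinct primes, none of which divides $|H|$.
\item If $h\in H$, $k\in\gen h\Phi(H)$ and $I_h\subseteq I_k$, then $\gen{h,k}$ is cyclic.
\item If $n_i=1$, then $|A_i|$ is prime.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:A}
A finite group is $\fA$-independent if and only if it has the form \eqref{eq:form}, where $H$ is supersoluble and the following hold.
\begin{enumerate}[label={(\alph*)}]
\item Each $A_i$ is semiregular on $V_i$.
\item If $h\in H$ and $k\in D(h)$, then $\gen{h,k}$ is abelian and $I_h\subseteq I_k$.
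\item If $V$ is a module with $\delta(V)=1$, then $|H:C_H(V)|$ is prime.
\end{enumerate}
\end{mainthm}

The nilpotent case needs one more condition. The \emph{type} of a non-normal maximal subgroup $M$ of a soluble group $H$ is the module $\mathrm{soc}(H/\mathrm{Core}_H(M))$. Call $h,k\in H$ \emph{$V$-linked} if
\begin{itemize}
\item $\dim C_V(h)=\dim C_V(k)=\delta(V)-1$;
\item each maximal subgroup of $H$ containing exactly one of $h$ and $k$ has type $V$; and
\item $C_{V_i}(h)=C_{V_i}(k)$ for all $i\in J_h\cup J_k$ with $V_i\not\cong V$.
\end{itemize}

\begin{mainthm}\label{thm:N}
A finite group is $\fN$-independent if and only if its Frattini subgroup is hypercentral and its Frattini quotient has the form \eqref{eq:form}, where $C_H(W)\le Z(H)$ and the following hold.
\begin{enumerate}[label={(\alph*)}]
\item Each $A_i$ is $p_i'$-semiregular on $V_i$.
\item If $h\in H$ and $k\in D(h)$, then $\gen{h,k}$ is nilpotent and $I_h\subseteq I_k$.
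\item If $\delta_i=1$, then every $H$-orbit on $V_i\setminus\{0\}$ has prime length.
\item If $h$ and $k$ are $V$-linked and $\gen{h,k}$ is not nilpotent, then each vector of $V$ outside $C_V(h)\cup C_V(k)$ is congruent modulo $C_V(h)+C_V(k)$ to a vector $v\ne0$ with $\gen{h,C_H(v)}=H$.
\end{enumerate}
\end{mainthm}

As in \cite{flnr} and \cite{cim}, the answers take the form of conditions on $H$ and its modules, not of lists of groups. For example, $C_3\rtimes C_4$, $\mathrm A_4$ and $\Sy_4$ are $\fC$-, $\fA$- and $\fN$-independent, respectively, and none of them has the independence property.

Section~\ref{sec:simple} contains some general lemmas and deals with simple groups. In Section~\ref{sec:sol} we prove Theorems~\ref{thm:insol} and~\ref{thm:main}(i). Theorems~\ref{thm:C}--\ref{thm:N}, which contain Theorem~\ref{thm:main}(ii) and (iii), are proved in Section~\ref{sec:struc}. The last two assertions of Theorem~\ref{thm:main} are proved in Section~\ref{sec:sharp}.

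\section{Intersections of maximal subgroups in simple groups}\label{sec:simple}

\subsection{Preliminary results}

We say that $x,y\in G$ are \emph{nested} if $y\in\Phi_G(x)$ or $x\in\Phi_G(y)$. Part (ii) of the first lemma adapts a standard argument on intersections of two maximal subgroups (compare \cite[A.16]{dh}).

\begin{lemma}\label{lem:crit}
Let $x,y\in G$.
\begin{enumerate}
\item The elements $x$ and $y$ are independent if and only if $G=\gen{M\cap L,x,y}$ for some $M\in\M_G(x)$ and $L\in\M_G(y)$. In particular, nested elements are dependent, and independence can be tested in $G/\Phi(G)$.
\item If $x$ and $y$ are dependent but not nested, then the maximal subgroups containing exactly one of them all have the same core.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\ne y$ lie in a minimal generating set $X$, take $M\supseteq X\setminus\{y\}$ and $L\supseteq X\setminus\{x\}$. Conversely, given $M$ and $L$, we have $y\notin M$ and $x\notin L$. If $Y\subseteq M\cap L$ is minimal subject to $\gen{Y,x,y}=G$, then $Y\cup\{x,y\}$ is a minimal generating set.

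(ii) Otherwise, there are $M\in\M_G(x)\setminus\M_G(y)$ and $L\in\M_G(y)\setminus\M_G(x)$ with different cores. By symmetry, we may assume that the core $N$ of $L$ does not lie in $M$. Then $M$ maps onto $G/N$, and the preimage $M\cap L$ of $L/N$ is maximal in $M$. Hence $\gen{M\cap L,x}=M$, and $x$ and $y$ are independent by (i).
\end{proof}

The next lemma extends familiar facts about $\Phi(G)=\Phi_G(1)$. For groups whose proper subgroups are all intersections of maximal subgroups, inheritance by normal subgroups goes back to \cite{bt}.

\begin{lemma}\label{lem:normal}
Let $x\in G$.
\begin{enumerate}
\item If $x\in N\trianglelefteq G$, then $\Phi_N(x)\le\Phi_G(x)$.
\item The subgroup $F(G)\cap\Phi_G(x)$ is normal in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\in\M_G(x)$. For (i), suppose that $N\not\le M$, and let $X$ be the intersection of the maximal subgroups of $N$ containing $M\cap N$. Then $M$ normalises $X$, and $XM\cap N=X\ne N$. So $XM=M$ and $\Phi_N(x)\le X\le M$. For (ii), suppose that $F(G)\not\le M$. As $F(G)/\Phi(G)$ is abelian, $M\cap F(G)$ is normal in $MF(G)=G$.
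\end{proof}

The rest of this section proves the following form of Theorem~\ref{thm:insol} for simple groups, which we name as in \cite{atlas}.

\begin{thm}\label{thm:simple}
Every non-abelian finite simple group $S$ has elements $s$ and $t$ such that $t\in N_S(\gen s)\cap\Phi_S(s)$ and $\gen{s,t}$ is not nilpotent.
\end{thm}

Suppose that $s^t=s^k$, and that some prime divisor $\ell$ of $|s|$ does not divide $k-1$. Then $\gen{s,t}$ has a non-central normal subgroup of order $\ell$, so it is not nilpotent. We use this observation without further comment.

\subsection{Sporadic groups and three special cases}

The element $s$ chosen in \cite{flnr} has order $9$ in $\UU_4(2)$, and is a $2$-element in $\Tits$ and in $\LL_2(p)$ for Mersenne primes $p>7$. These choices do not suit our purpose, so we replace them.

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.15}
\caption{The primes $\ell$ and $d$ used in Proposition~\ref{prop:spor}.}\label{tab}
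\begin{tabular}{|l|c|c|p{7.2cm}|}
\hline
$S$&$\ell$&$d$&Maximal subgroups of order divisible by $\ell$\\
\hline\hline
$\mathrm{M}_{11},\mathrm{M}_{12},\mathrm{M}_{22},\mathrm{HS},\mathrm{McL},\mathrm{Suz}$&11&5&$\LL_2(11)$, $\mathrm M_{11}$, $\mathrm M_{22}$, $\mathrm M_{12}{:}2$, $\UU_5(2)$, $3^5{:}\mathrm M_{11}$\\
$\mathrm{M}_{23},\mathrm{M}_{24},\mathrm{Co}_1,\mathrm{Co}_2,\mathrm{Co}_3,\mathrm{Fi}_{23}$&23&11&$23{:}11$, $\LL_2(23)$, $\mathrm M_{23}$, $2^{11}.\mathrm M_{23}$, $2^{11}{:}\mathrm M_{24}$, $\mathrm{Co}_2$, $\mathrm{Co}_3$\\
$\mathrm J_1,\mathrm J_3,\mathrm{HN},\text{O'N},\mathrm{Th}$&19&3&$19{:}6$, $\LL_2(19)$, $\LL_2(19){:}2$, $\mathrm J_1$, $\LL_3(7){:}2$, $\UU_3(8){:}3$, $\UU_3(8){:}6$\\
$\mathrm J_2$&7&3&$\UU_3(3)$, $\LL_3(2){:}2$\\
$\mathrm{Fi}_{22}$&13&3&$\OO_7(3)$, $\Tits$\\
$\mathrm{He}$&17&2&$\Sy_4(4){:}2$\\
$\mathrm{Ru},\mathrm{Fi}_{24}'$&29&2&$\LL_2(29)$, $29{:}14$\\
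$\mathrm J_4$&43&2&$43{:}14$\\
$\mathrm B$&47&23&$47{:}23$\\
$\mathrm{Ly}$&67&2&$67{:}22$\\
$\mathrm M$&71&5&$\LL_2(71)$\\
\hline
$\UU_4(2)$&5&2&$2^4{:}\mathrm A_5$, $\Sy_6$\\
$\Tits$&13&2&$\LL_3(3){:}2$, $\LL_2(25)$\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:spor}
Theorem~\ref{thm:simple} holds if $S$ is sporadic, or is $\UU_4(2)$, $\Tits$ or $\LL_2(p)$ with $p\ge5$ prime.
\end{prop}

\begin{proof}
In $\LL_2(p)$, take $s$ of order $p$. Any two Sylow $p$-subgroups generate $S$, so $\Phi_S(s)=N_S(\gen s)$, a Frobenius group of order $p(p-1)/2$.

In the other cases, let $\ell$ and $d$ be as in Table~\ref{tab} and take $s$ of order $\ell$. By \cite{atlas}, $\gen s$ is a self-centralising Sylow subgroup. Every member of $\M_S(s)$ is among the groups in the last column (see \cite{atlas,wil,dlp}). Each of these has a Frobenius subgroup $\ell{:}d$, which by Sylow's theorem can be chosen to contain $s$. As $N_S(\gen s)/\gen s$ is cyclic, only one subgroup $\ell{:}d$ of $S$ contains $s$. That subgroup therefore lies in $\Phi_S(s)$.
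\end{proof}

\subsection{Alternating groups and groups of Lie type}

We first record exactly what we take from \cite{flnr}.

\begin{prop}\label{prop:input}
Let $S$ be a non-abelian finite simple group not covered by Proposition~\ref{prop:spor}. Then there is $s\in S$ for which one of the following holds.
\begin{enumerate}
\item $\Phi_S(s)$ meets $N_S(\gen s)\setminus C_S(s)$. Moreover, either $|s|$ is squarefree, or $S=\OO_8^+(5)$ and $|s|=63$.
\item $N_S(\gen s)\le\Phi_S(s)$, the group $S$ is alternating, and $|s|$ has a prime divisor $\ell\ge5$.
\item $N_S(\gen s)\le\Phi_S(s)$, the group $S$ is of Lie type over $\FF_q$, and $s$ is semisimple. Moreover, $|s|$ has an odd prime divisor $\ell$, with $\ell\nmid q^2-1$ unless $S=\LL_2(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\OO_8^+(q)$ with $q=2,3,5$, statement (i) is \cite[Theorem 2.1(i)]{flnr}, whose proof uses elements of order $15$, $14$ and $63$.

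For every other $S$, \cite[Theorem 4]{flnr} provides $s$ such that $N_S(\gen s)>C_S(s)$ and the members of $\M_S(s)$ are pairwise non-conjugate. The group $N_S(\gen s)$ permutes $\M_S(s)$, so it normalises each member and lies in $\Phi_S(s)$. It remains to read off $|s|$ from the construction in \cite[\S\S2.2--2.3]{flnr}.

In an alternating group, $s$ has a cycle of prime length at least $5$. For $\mathrm G_2(3)$, $\mathrm G_2(4)$, $\mathrm F_4(2)$ and the groups other than $\UU_4(2)$ in \cite[Table 2]{flnr}, the order of $s$ is squarefree, except that $|s|=63$ in $\LL_6(2)$. There (iii) holds with $\ell=7$.

In all remaining cases $s$ is semisimple. In $\LL_2(q)$ its order is $(q+1)/(2,q-1)$, which is not a power of $2$ because $q$ is not prime. Otherwise $|s|$ is divisible by a primitive prime divisor $\ell$ of $q^e-1$ for some $e\ge3$. For the classical groups we can take $e$ as follows:
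\begin{itemize}
\item $e=n$ for $\LL_n(q)$, $\Sy_n(q)$ and $\OO_n^-(q)$, and $e=n-1$ for $\OO_n(q)$ with $n$ odd;
\item $e=2n$ or $2n-2$ for $\UU_n(q)$, according as $n$ is odd or even;
\item $e=4$ for $\OO_8^+(q)$ and $\OO_{10}^+(2)$, and otherwise $e=m+1$ or $m+2$ for $\OO^+_{2m}(q)$, according as $m$ is odd or even.
\end{itemize}
For the exceptional groups, $s$ is the element from \cite[Propositions 6.1 and 6.2]{gk}, based on \cite{wei}, and the existence of $e$ is immediate from the orders given there. For instance, $e=9$ for $\mathrm E_6(q)$ and $e=18$ for ${}^2\mathrm E_6(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We may take $s$ as in Proposition~\ref{prop:input}.

In case (i), choose $t\in\Phi_S(s)$ with $s^t=s^k\ne s$. We are done if $|s|$ is squarefree. Otherwise, lift $s$ to the element $\tilde s\in\Omega_8^+(5)$ of order $63$, which is conjugate to $\tilde s^k$. The order of $5$ is $6$ modulo each of $7$, $9$ and $63$. So an eigenvalue of $\tilde s$ of order divisible by $7$ or $9$ has six Galois conjugates. There is room for only one such orbit, and it must consist of elements of order $63$. Thus $k\equiv5^i\pmod{63}$ with $6\nmid i$, and so $k\not\equiv1\pmod7$.

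In case (ii), choose $j$ coprime to $|s|$ with $j\equiv2\pmod\ell$, and $g$ in the symmetric group with $s^g=s^j$. Then $t:=g^2$ lies in $S$, and $s^t=s^{j^2}$ with $j^2\not\equiv1\pmod\ell$.

In case (iii), write $S$ as the central quotient of $\mathbf G^\sigma$, where $\mathbf G$ is a simply connected simple algebraic group and $\sigma$ is a Steinberg endomorphism. Let $\tilde s$ be a semisimple preimage of $s$. Its centraliser in $\mathbf G$ is connected, so its $\mathbf G$-conjugates in $\mathbf G^\sigma$ are $\mathbf G^\sigma$-conjugates \cite[Theorems 14.16 and 21.11]{mt}. If the Weyl group contains $-1$, it follows that $s$ is conjugate to $s^{-1}$, and we are done since $\ell$ is odd. Otherwise $\mathbf G$ has type $\mathrm A_n$ with $n\ge2$, type $\mathrm D_n$ with $n$ odd, or type $\mathrm E_6$. Then $\sigma$ acts on a stable maximal torus as $z\mapsto z^{\epsilon q}$ composed with an element of the Weyl group, where $\epsilon=-1$ if $S$ is twisted and $\epsilon=1$ if not. Hence $\tilde s=\sigma(\tilde s)$ is conjugate to $\tilde s^{\epsilon q}$, and we are done since $\ell\nmid\epsilon q-1$.
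\end{proof}

\section{$\fN$-independent groups are soluble}\label{sec:sol}

Call $G$ \emph{weakly $\fX$-independent} if every nested pair generates a group in $\fX$. Every $\fX$-independent group has this property. It passes to $G/\Phi(G)$ and, by Lemma~\ref{lem:normal}(i), to normal subgroups. We shall often use Gasch\"utz's theorem that if $\Phi(G)=1$, then $F(G)$ is complemented and is a direct product of minimal normal subgroups.

\begin{lemma}\label{lem:semireg}
Let $G$ be weakly $\fN$-independent, and let $V$ be a minimal normal $p$-subgroup. Then $G/C_G(V)$ is $p'$-semiregular on $V$.
\end{lemma}

\begin{proof}
Suppose that a $p'$-element $g\in G$ centralises a non-identity element $v\in V$. Then $\gen{vg}$ contains $v$ and $g$, so $V\le\Phi_G(vg)$ by Lemma~\ref{lem:normal}(ii). For each $u\in V$, the group $\gen{vg,u}$ is therefore nilpotent, and so $g$ centralises $u$.
\end{proof}

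We need only the following standard facts about such linear groups, which are studied in depth in \cite{flt}.

\begin{lemma}\label{lem:linear}
Let $A$ be a finite irreducible $p'$-semiregular linear group over $\FF_p$.
\begin{enumerate}
\item $F(A)$ is a $p'$-group whose Sylow subgroups are cyclic or generalised quaternion, and $\Out(F(A))$ is supersoluble.
\item If $A$ is soluble but not supersoluble, then its supersoluble residual is $O_2(A)\cong Q_8$, and the three subgroups of order $4$ in $O_2(A)$ are conjugate in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $O_p(A)=1$, the group $F(A)$ is semiregular, so its Sylow subgroups are as stated. Their outer automorphism groups are nilpotent, apart from $\Out(Q_8)\cong\Sy_3$. This gives (i). If $A$ is soluble, then $A/F(A)$ embeds in $\Out(F(A))$. Each chief factor of $A$ within $F(A)$ is cyclic, unless $O_2(A)\cong Q_8$ and none of its subgroups of order $4$ is normal in $A$. This gives (ii).
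\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insol}]
Suppose that $G$ is an insoluble weakly $\fN$-independent group of least order. Then $\Phi(G)=1$, and every proper normal subgroup lies in the soluble radical $R$. So $G$ is perfect, $S:=G/R$ is simple, and $Z(G)=Z(G)\cap G'\le\Phi(G)=1$. By Theorem~\ref{thm:simple}, $R\ne1$. Write $G=W\rtimes H$ with $W=F(G)=F(R)$. As $C_G(W)$ is a proper normal subgroup, $C_G(W)=C_R(W)=W$.

Let $V\le W$ be a minimal normal $p$-subgroup of $G$, and put $A:=G/C_G(V)$. By Lemmas~\ref{lem:semireg} and~\ref{lem:linear}(i), $F(A)$ has soluble automorphism group, and so is central in the perfect group $A$. The image of $R$ in $A$ is soluble and has central Fitting subgroup, so it is itself central in $A$. Letting $V$ vary, we get $[R,G]\le W$. Hence $H$ is quasisimple. Put $Z:=Z(H)=\Phi(H)$, so that $H/Z\cong S$.

Take $s,t\in S$ as in Theorem~\ref{thm:simple}. Note that $s$ is not a $2$-element, since a normal cyclic $2$-subgroup is hypercentral. Choose preimages $x,y\in H$ of $s,t$. If $|Z|$ is even, then choose $x$ to have even order.

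We claim that $x$ is fixed-point-free on each $V$ as above. By Lemma~\ref{lem:semireg}, it suffices to show that the image of $x$ in $A$ is not a $p$-element. This is clear for $p=2$, as $A/Z(A)\cong S$. Let $p$ be odd. A Sylow $2$-subgroup $Q$ of $A$ is semiregular and non-cyclic, hence generalised quaternion, and its involution acts as $-1$. Thus $|Z(A)|$ is even, and $S$ has dihedral Sylow $2$-subgroup $Q/Z(Q)$. The Schur multiplier of a dihedral $2$-group has order $2$, so $4\nmid|Z|$. Since $Z/C_H(V)\cong Z(A)$, it follows that $|Z|$ is even and $|C_H(V)|$ is odd. So $x$ has even order in $A$, and the claim holds.

Now let $M\in\M_G(x)$. If $W\le M$, then $R=WZ\le M$, and $y\in M$ because $t\in\Phi_S(s)$. Otherwise some $V$ acts regularly on the cosets of $M$. By the claim, $M$ is the only coset fixed by $x$. It is then the unique fixed point of the abelian group $\gen xZ$. As $y$ normalises this group, $y\in M$. So $y\in\Phi_G(x)$, although $\gen{x,y}$ has the non-nilpotent quotient $\gen{s,t}$. This is a contradiction.
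\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It is enough that $G$ be weakly $\fN$-independent. By Theorem~\ref{thm:insol}, $G$ is soluble, and we may assume that $\Phi(G)=1$. Then $G/F(G)$ is a subdirect product of the groups $G/C_G(V)$, with $V$ minimal normal in $G$. By Lemmas~\ref{lem:semireg} and~\ref{lem:linear}(ii), its supersoluble residual is a $2$-group.
\end{proof}

\section{The structure of the soluble groups}\label{sec:struc}

We work with derivations, in the spirit of Gasch\"utz's theory of crowns. They take the place of the matrices used for supersoluble groups in \cite[\S4]{flnr}. Proposition~\ref{prop:weak} extends the calculation made in \cite[\S3]{cim} for abelian $H$ and coprime modules of prime order.

\subsection{Maximal subgroups and derivations}

Let $G$ be soluble and let $V$ be a module for $G$. Let $E$ be the space of derivations $\partial\colon G\to V$, so that $\partial(gg')=\partial(g)+g\cdot\partial(g')$, and let $B$ be the subspace of inner derivations $g\mapsto g\cdot v-v$. We recall some standard facts (see \cite{ag} and \cite[A.15]{dh}).

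Since $A:=G/C_G(V)$ is soluble, $H^1(A,V)=0$. So restriction embeds $H^1(G,V)=E/B$ in $\Hom_G(C_G(V),V)$. Each $\partial\in E\setminus B$ therefore defines a primitive \emph{affine action} of $G$ on $V$, in which $g$ acts as $a\mapsto g\cdot a+\partial(g)$. The induced group is $V\rtimes A$, and the stabiliser of $0$ is $\ker\partial$. These subgroups $\ker\partial$ are exactly the maximal subgroups of type $V$. Two of them have the same core if and only if the derivations are proportional modulo $B$, and they are then point stabilisers in the same affine action. Finally, if $X/Y\cong V$ is a chief factor, then a maximal subgroup containing $Y$ but not $X$ has type $V$.

Let $\M^V_G(x)$ be the set of members of $\M_G(x)$ of type $V$. Put $E_x:=\{\partial\in E\mid\partial(x)=0\}$ and $K_x:=(E_x+B)/B$. Then $\M_G^V(x)$ is non-empty if and only if $K_x\ne0$. Also, $K_x$ is the kernel of the map $H^1(G,V)\to V/[V,x]$ given by evaluation at $x$, so
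\begin{equation}\label{eq:K}
\dim K_x\ge\delta(V)-\dim C_V(x).
\end{equation}

\begin{lemma}\label{lem:fix}
If $\varnothing\ne\M_G^V(x)\subseteq\M_G^V(y)$, then $C_V(x)\le C_V(y)$.
\end{lemma}

\begin{proof}
We have $E_x\subseteq B\cup E_y$ and $E_x\not\le B$. No vector space is a union of two proper subspaces, so $E_x\le E_y$. Now consider inner derivations.
\end{proof}

Call $x$ and $y$ \emph{$V$-critical} if they are not nested, and the maximal subgroups containing exactly one of them all have type $V$ and the same core. By Lemma~\ref{lem:crit}(ii), every dependent pair is either nested or $V$-critical for some $V$.

\begin{lemma}\label{lem:critical}
Let $x$ and $y$ be $V$-critical. Put $\Delta:=\Fix(y)-\Fix(x)$, where fixed points are taken in an affine action whose kernel is the common core.
\begin{enumerate}
\item Both $C_V(x)$ and $C_V(y)$ have dimension at least $\delta(V)-1$.
\item $\Delta$ is a coset of $C_V(x)+C_V(y)$, and is not contained in $C_V(x)\cup C_V(y)$.
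\item $x$ and $y$ are independent if and only if $\gen{x,C_G(v)}=G$ for some non-zero $v\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial$ define the action, and let $E_0$ be the span of $B$ and $\partial$. Then $E_x\subseteq E_0\cup E_y$ and $E_x\not\le E_y$, so $E_x\le E_0$. Now \eqref{eq:K} and symmetry give (i).

The sets $\Fix(x)$ and $\Fix(y)$ are cosets of $C_V(x)$ and $C_V(y)$, and neither contains the other. If $a\in\Fix(x)\setminus\Fix(y)$ and $b\in\Fix(y)\setminus\Fix(x)$, then $b-a\notin C_V(x)\cup C_V(y)$. This gives (ii).

By Lemma~\ref{lem:crit}(i), $x$ and $y$ are independent if and only if $\gen{G_a\cap G_b,x,y}=G$ for some distinct $a\in\Fix(x)$ and $b\in\Fix(y)$. For any such $a$ and $b$, put $v:=b-a$. Then $G_a\cap G_b$ and $C_G(v)$ have the same image in $A$. A maximal subgroup containing $C_G(V)$ is not a point stabiliser, so it contains both or neither of $x$ and $y$. Hence if one of $\gen{x,C_G(v)}$, $\gen{y,C_G(v)}$ and $\gen{x,y,C_G(v)}$ equals $G$, then all three do. This proves the forward implication in (iii). Conversely, if all three equal $G$, then $\gen{G_a\cap G_b,x}=G_a$. Moreover $y\notin C_G(v)$, so $y\notin G_a$, and $\gen{G_a\cap G_b,x,y}=G$.
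\end{proof}

\subsection{Nested pairs}

In this subsection $G$ is any group of the form \eqref{eq:form}. Put $W_i:=V_i^{n_i}$, write $w_i$ for the $W_i$-component of $w\in W$, and abbreviate $\M^{V_i}$ to $\M^i$. For a module $V$ of $H$, the derivations $G\to V$ are the maps
\[(\phi,\eta)\colon wh\longmapsto\phi(w)+\eta(h),\]
where $\phi\in\Hom_H(W,V)$ and $\eta\colon H\to V$ is a derivation. So $\delta_i=n_i+\dim H^1(H,V_i)$, and $\M^i_G(wh)$ depends only on $w_i$ and $h$. A maximal subgroup of $G$ either contains $W$ or has type $V_i$ for some $i$. By \eqref{eq:K}, $\M^i_G(wh)\ne\varnothing$ whenever $i\in J_h$.

\begin{lemma}\label{lem:lift}
Let $h,k\in H$ and $1\le i\le r$.
\begin{enumerate}
\item If $\M^i_H(h)\subseteq\M^i_H(k)$ and $C_{V_i}(h)\le C_{V_i}(k)$, then $\M^i_G(h)\subseteq\M^i_G(k)$.
\item If $\M^i_H(h)=\varnothing$ and $i\notin J_h$, then $\M^i_G(w_ih)=\varnothing$ for some $w_i\in W_i$.
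\item Let $V\le W_i$ be minimal normal in $G$. There is $h'\in C_H(V)h$ such that $V\le\Phi_G(vh')$ for all $v\in V\setminus[V,h]$. If $H^1(H,V)=0$, then we may take $h'=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypotheses say that every derivation $H\to V_i$ vanishing at $h$, whether inner or not, also vanishes at $k$.

(ii) Evaluation at $h$ embeds $H^1(H,V_i)$ in $V_i/[V_i,h]$, which has dimension at least $\delta_i$. Choose the $n_i$ coordinates of $w_i$ to be linearly independent modulo the image. Then $K_{w_ih}=0$.

(iii) Let $\eta_1,\dots,\eta_m$ represent a basis of $H^1(H,V)$. Their restrictions to $C_H(V)$ are linearly independent, so together they map $C_H(V)$ onto $V^m$. Hence they all vanish at some $h'\in C_H(V)h$, and then $\eta(h')\in[V,h]$ for every derivation $\eta$. A maximal subgroup not containing $V$ is the kernel of some $(\phi,\eta)$ for which $\phi|_V$ is a non-zero scalar. This derivation does not vanish at $vh'$.
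\end{proof}

\begin{lemma}\label{lem:test}
Let $x=wh$ and $y=w'k$. Suppose that $I_h\subseteq I_k$, and that $\M^i_G(x)\subseteq\M_G^i(y)$ for all $i\notin I_h$. If $\gen{h,k}$ is nilpotent and each $A_i$ is $p_i'$-semiregular, then $\gen{x,y}$ is nilpotent. If $\gen{h,k}$ is abelian and each $A_i$ is semiregular, then $\gen{x,y}$ is abelian.
\end{lemma}

\begin{proof}
After conjugating by an element of $W$, we may assume that $w_i=0$ for all $i\notin I_h$. For these $i$, each derivation $(\phi,0)\colon G\to V_i$ vanishes at $x$, and hence at $y$, so $w'_i=0$. Thus $\gen{x,y}\le(\prod_{i\in I_h}W_i)\rtimes\gen{h,k}$. For $i\in I_h$, both $h$ and $k$ act on $V_i$ as $p_i$-elements in the first case, and trivially in the second. So this semidirect product is nilpotent or abelian, respectively.
\end{proof}

\begin{prop}\label{prop:weak}
Let $G$ have the form \eqref{eq:form}.
\begin{enumerate}
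\item If $w'k\in\Phi_G(wh)$, then $k\in D(h)$. If $k\in D(h)$, then $k\in\Phi_G(wh)$ for some $w\in W$.
\item $G$ is weakly $\fN$-independent if and only if it satisfies (a) and (b) of Theorem~\ref{thm:N}.
\item $G$ is weakly $\fA$-independent if and only if it satisfies (a) and (b) of Theorem~\ref{thm:A}.
\end{enumerate}
\end{prop}

\begin{proof}
If $w'k\in\Phi_G(wh)$, then $k\in\Phi_H(h)$, and Lemma~\ref{lem:fix} gives $k\in D(h)$. Conversely, let $k\in D(h)$. If $C_{V_i}(h)\le C_{V_i}(k)$, put $w_i:=0$. If not, then $i\notin J_h$, and $\M^i_H(h)=\varnothing$ by Lemma~\ref{lem:fix}; in this case choose $w_i$ as in Lemma~\ref{lem:lift}(ii). With $x:=wh$, we have $\M_G^i(x)\subseteq\M^i_G(k)$ for all $i$, by Lemma~\ref{lem:lift}. So $k\in\Phi_G(x)$, which proves (i).

In (ii) and (iii), sufficiency now follows from Lemma~\ref{lem:test}.

Suppose that $G$ is weakly $\fN$-independent. Lemma~\ref{lem:semireg} gives (a). Let $k\in D(h)$ and take $x$ as above. Then $\gen{x,k}$ and its image $\gen{h,k}$ are nilpotent. Suppose that $i\in I_h\setminus I_k$. By construction $\M^i_G(x)=\varnothing$, so in an affine action on $V_i$ the element $x$ has no fixed point. By (a), $x$ induces a $p_i$-element there, while the $p_i'$-part of $k$ fixes exactly one point. These two permutations commute, by nilpotency, which is impossible. So (b) holds.

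If $G$ is weakly $\fA$-independent, then the same argument gives Theorem~\ref{thm:A}(b). Finally, let $i\in I_h$ and take $V$ and $h'$ as in Lemma~\ref{lem:lift}(iii). There is $v\in V\setminus[V,h]$, and $vh'$ must centralise $V$. So $h$ centralises $V$, which proves Theorem~\ref{thm:A}(a).
\end{proof}

\subsection{The three classifications}

A soluble group $G$ with $\Phi(G)=1$ has a \emph{standard form} \eqref{eq:form}: let $W$ be the product of its non-central minimal normal subgroups, and let $H$ be generated by $Z(G)$ and a complement to $F(G)=W\times Z(G)$. Here $C_H(W)=Z(G)\le Z(H)$.

\begin{proof}[Proof of Theorem~\ref{thm:N}]
An element of $\Phi(G)$ is nested with every element of $G$. So if $G$ is $\fN$-independent, then each $p$-element of $\Phi(G)$ commutes with all $p'$-elements of $G$, and $\Phi(G)$ is hypercentral. When $\Phi(G)$ is hypercentral, both independence and the nilpotency of $\gen{x,y}$ can be tested in $G/\Phi(G)$. By Theorem~\ref{thm:insol} and Proposition~\ref{prop:weak}, we may therefore assume that $G$ has the form \eqref{eq:form}, with $C_H(W)\le Z(H)$, and satisfies (a) and (b). We must show that $G$ is $\fN$-independent if and only if (c) and (d) hold.

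By Lemma~\ref{lem:linear}(ii), each chief factor of $H$ has prime order or order $4$. Note also that in a module of order $4$, the stabiliser of each non-zero vector has index $3$.

\smallskip\noindent\textbf{Necessity of (c).}
Let $\delta_i=1$, so that $V:=V_i=W_i$ and all maximal subgroups of type $V$ have the same core. By Lemma~\ref{lem:linear}(i), some $h\in H$ maps to a generator of a normal subgroup of $A_i$ of prime order $\ell\ne p_i$. Then $C_V(h)=0$. Let $0\ne v\in V$ and $y:=vhv^{-1}$. The group $\gen{h,y}$ meets $V$ non-trivially, so it is not nilpotent. Every maximal subgroup not of type $V$ contains $v$, and in the natural affine action $\Fix(h)=\{0\}$ and $\Fix(y)=\{v\}$. Hence $h$ and $y$ are $V$-critical and independent. Lemma~\ref{lem:critical} gives $\gen{h,C_H(v)}=H$, so $|H:C_H(v)|=\ell$.

\smallskip\noindent\textbf{Necessity of (d).}
Let $h$ and $k$ be as in (d), and let $u\in V\setminus(C_V(h)\cup C_V(k))$. If $|V|=4$, then $v=u$ works, so assume otherwise. For each $i$ with $V_i\not\cong V$, choose $w_i$ and $w'_i$ such that $\M^i_G(w_ih)=\M_G^i(w'_ik)$, as follows. If $C_{V_i}(h)=C_{V_i}(k)$, take both to be $0$. If not, then $i\notin J_h\cup J_k$, and $\M^i_H(h)=\M^i_H(k)=\varnothing$ by Lemma~\ref{lem:fix}, so Lemma~\ref{lem:lift}(ii) makes both sets empty. However the remaining components are chosen, each maximal subgroup containing exactly one of $x:=wh$ and $y:=w'k$ has type $V$. Also $x$ and $y$ are independent, as $\gen{x,y}$ is not nilpotent.

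Suppose first that $V$ is none of the $V_i$. As $\delta(V)\ge1$, it is a chief factor of $H$, so has prime order. Hence $C_V(h)=0$ and $\delta(V)=1$. If $h$ and $k$ were nested in $H$, then $k\in D(h)$ or $h\in D(k)$, contrary to (b). So $x$ and $y$ are $V$-critical, and Lemma~\ref{lem:critical} gives $\gen{h,C_H(V)}=H$. Thus $v=u$ works.

Now let $V=V_j$. Then $H^1(H,V)=0$, for otherwise $|V|$ is prime and $\delta_j\ge2$, forcing $C_V(h)=V$. So $n:=n_j=\delta_j$. Put
\[w_j:=(0,e_2,\dots,e_n),\qquad w_j':=(u-k\cdot u,f_2,\dots,f_n),\]
where the $e_m$ and the $f_m$ give bases of $V/[V,h]$ and $V/[V,k]$. Then $K_x$ and $K_y$ are both spanned by $(\pi,0)$, where $\pi$ is projection onto the first coordinate of $W_j$. In the corresponding affine action, $\Fix(x)=C_V(h)$ and $\Fix(y)=u+C_V(k)$, and neither set contains the other. So $x$ and $y$ are $V$-critical, and Lemma~\ref{lem:critical}(iii) provides $v$.

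\smallskip\noindent\textbf{Sufficiency.}
Assume (c) and (d), and let $x=wh$ and $y=w'k$ be dependent. We show that $\gen{x,y}$ is nilpotent. By Proposition~\ref{prop:weak}, we may assume that $x$ and $y$ are $V$-critical. By Lemma~\ref{lem:critical}, there is $u\in\Delta\setminus(C_V(h)\cup C_V(k))$, and no non-zero $v\in\Delta$ satisfies $\gen{h,C_H(v)}=H$. In particular, $C_H(u)$ is not maximal in $H$. So $|V|\ne4$, and if $V\cong V_j$, then $\delta_j\ge2$ by (c), whence $j\in I_h\cap I_k$ by Lemma~\ref{lem:critical}(i).

If $V_i\not\cong V$, then $\M^i_G(x)=\M^i_G(y)$. For such $i$ in $J_h\cup J_k$, Lemma~\ref{lem:fix} gives $C_{V_i}(h)=C_{V_i}(k)$. It follows that $I_h=I_k$, so by Lemma~\ref{lem:test} it suffices to show that $\gen{h,k}$ is nilpotent. If $h$ and $k$ are $V$-linked, this follows from (d). If they are not, then by Lemma~\ref{lem:critical}(i) and symmetry we may assume that $\dim C_V(h)\ge\delta(V)\ge1$. As $C_V(h)\ne V$, the order of $V$ is not prime, so $V$ is not a chief factor of $H$. Hence $\M_H(h)=\M_H(k)$, and $V\cong V_j$ for some $j\notin J_h$. Thus $k\in D(h)$, and (b) applies.
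\end{proof}

Before proving Theorem~\ref{thm:A}, we deal with the groups that already have the required form.

\begin{prop}\label{prop:A}
Let $G$ have the form \eqref{eq:form} with $H$ supersoluble. Then $G$ is $\fA$-independent if and only if it satisfies (a)--(c) of Theorem~\ref{thm:A}. In this case, every dependent pair is nested.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:weak}, we may assume (a) and (b). A module $V$ with $\delta(V)>0$ is one of the $V_i$ or has prime order, so $G/C_G(V)$ is semiregular on it.

Assume (c), and let $x$ and $y$ be $V$-critical. By Lemma~\ref{lem:critical}, $C_V(x)\ne V$, so $C_V(x)=0$ and $\delta(V)=1$. Then $\gen{x,C_G(V)}=G$, so $x$ and $y$ are independent. Hence all dependent pairs are nested, and so commute.

Conversely, let $G$ be $\fA$-independent and let $\delta(V)=1$. Choose $h\in H$ acting on $V$ with prime order. If $V\cong V_j$, take $0\ne u\in W_j$. Otherwise, $H$ has a maximal subgroup $M$ of type $V$, and $F(H)\not\le M$ since $H/F(H)$ is abelian. So $H/\Phi(H)$ has a minimal normal subgroup $X/\Phi(H)\cong V$ with $X\not\le M$; take $u\in X\setminus M$.

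Put $y:=uhu^{-1}$. Each maximal subgroup of $G$ containing exactly one of $h$ and $y$ has type $V$. Indeed, in the first case all other maximal subgroups contain $u$. In the second case this is true in $H$, and Lemma~\ref{lem:lift}(i) applies because $C_{V_i}(h)=C_{V_i}(y)$ by (a). In an affine action on $V$, the element $u$ is a non-trivial translation. So $h$ and $y$ each fix exactly one point, and these points differ. Thus $h$ and $y$ are $V$-critical and do not commute. Lemma~\ref{lem:critical} now gives $\gen{h,C_H(V)}=H$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It remains to show that an $\fA$-independent group $G$ has the form \eqref{eq:form} with a supersoluble complement. Note that $\Phi(G)\le Z(G)$, and that $G/\Phi(G)$ is soluble and $\fA$-independent. Write $G/\Phi(G)=W\rtimes H$ in standard form. By Proposition~\ref{prop:weak}, this group satisfies (a) and (b).

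We first show that $H$ is supersoluble. Its supersoluble residual $R$ maps onto that of each $A_i$. So $R/C_R(W)$ is a $2$-group by Lemma~\ref{lem:linear}(ii), and $R\le F(H)$. Let $h\in R$, and let $k$ be an $H$-conjugate of $h$. Then $k\in\Phi_H(h)$ by Lemma~\ref{lem:normal}(ii), and $C_{V_i}(h)=C_{V_i}(k)$ for all $i$ by (a). So $k\in D(h)$, and $h$ and $k$ commute. This rules out the configuration in Lemma~\ref{lem:linear}(ii). Hence each $A_i$ is supersoluble, and so is $H$.

The supersoluble residual of $G/\Phi(G)$ is therefore the product $U$ of those $W_i$ for which $|V_i|$ is not prime. Its preimage $\tilde U$ lies in $F(G)$, and we claim that $\tilde U$ is abelian. Commutation induces a $G$-invariant alternating biadditive map $\beta\colon U\times U\to\Phi(G)$. By Lemma~\ref{lem:normal}(ii), each element of $F(G)$ commutes with its conjugates, so $\beta(u,g\cdot u)$ is trivial for all $u\in U$ and $g\in G$. Replacing $u$ by $u+u'$ gives
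\[\beta(u,g\cdot u')=\beta(g\cdot u,u')=\beta(u,g^{-1}\cdot u').\]
So $g$ and $g^{-1}$ agree on $U/U_0$, where $U_0$ is the radical of $\beta$. Thus $G$ induces an elementary abelian $2$-group on $U/U_0$, and all $G$-composition factors of $U/U_0$ have prime order. This forces $U_0=U$, as claimed.

The supersoluble residual $U_1$ of $G$ lies in $\tilde U$, so it is abelian. By \cite[IV.5.18]{dh}, an abelian residual for a saturated formation is complemented by the projectors. Hence $G=U_1\rtimes H_1$, where $H_1$ is maximal among supersoluble subgroups. In particular $\Phi(G)\le Z(G)\le H_1$, so $U_1$ is $G$-isomorphic to $U$. This is the required decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $G$ be $\fC$-independent, and write $G/\Phi(G)=W\rtimes H$ in standard form. By Lemma~\ref{lem:normal}(ii), each $w\in W$ is nested with every element of the submodule that it generates. Hence each $|V_i|$ is prime. These primes are distinct, since for $i\ne j$ and non-zero $v_i\in V_i$ and $v_j\in V_j$, the elements $v_i+v_j$ and $v_i$ are nested. Now $H/Z(H)$ is abelian, so $H$ is nilpotent and $H^1(H,V_i)=0$. An element $h\in H$ of order $p_i$ would centralise $V_i$. By Lemma~\ref{lem:lift}(iii), $v_ih$ and $v_i$ would then be nested, although they generate a non-cyclic group. So (a) holds in $G/\Phi(G)$.

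It follows that $G$ has a normal Sylow $p_i$-subgroup $P$. Suppose that $P\cap\Phi(G)$ contains an element $z$ of order $p_i$. Then $\gen{z,g}$ is cyclic for all $g\in G$, so $\gen z$ is central in $G$ and is the only subgroup of order $p_i$. Since $V_i$ is non-central, $p_i$ is odd, so $P$ is cyclic. All chief factors of $G$ within $P$ are then isomorphic to $\gen z$, and hence central, a contradiction. So $W$ lifts isomorphically to a normal Hall subgroup of $G$. It is complemented by the preimage of $H$, which is nilpotent as $\Phi(G)$ is central.

For both directions, we may now assume that $G$ itself has the form \eqref{eq:form}, with $H$ nilpotent, and satisfies (a). Then $\delta_i=n_i$, and $\delta(V)=0$ for all other modules $V$. By Proposition~\ref{prop:A}, we may also assume (c). If $i\in I_h\setminus J_h$, then $n_i=1$, so $C_H(V_i)\in\M_H(h)$. As $\Phi_H(h)=\gen h\Phi(H)$, we obtain
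\[D(h)=\{k\in\gen h\Phi(H)\mid I_h\subseteq I_k\}.\]
So (b) is necessary, by Proposition~\ref{prop:weak}(i).

Conversely, assume (b). By Proposition~\ref{prop:A}, all dependent pairs are nested. Let $x=wh$ and $y=w'k\in\Phi_G(x)$, so that $k\in D(h)$. After conjugation we may assume that $w_i=0$ for all $i\notin I_h$, and then $h$ and $k$ centralise $w$. Each derivation $(\phi,0)$ vanishing at $x$ vanishes at $y$. As every subgroup of $W$ is a submodule, this gives $w'\in\gen w$. So $\gen{x,y}\le\gen w\times\gen{h,k}$, which is cyclic by (a) and (b).
\end{proof}

\section{Sharpness}\label{sec:sharp}

We first show that the bounds on the Fitting length in Theorem~\ref{thm:main} are attained.

\begin{eg}
Let $V:=\FF_7^2$, and let $H$ be the preimage in $\mathrm{SL}_2(7)$ of a subgroup $\Sy_3$ or $\Sy_4$ of $\LL_2(7)$. As $H$ is a non-abelian $7'$-group, it is absolutely irreducible and semiregular on $V$. The group $G:=V^3\rtimes H$ has Fitting length $3$ or $4$, respectively. Here $\delta(V)=3$, so $D(1)=1$, while $I_h=\varnothing$ and $D(h)=\Phi_H(h)$ for $h\ne1$.

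In the first case $H\cong C_3\rtimes C_4$. Its proper subgroups are cyclic, and the only module with $\delta=1$ has order $3$. So $G$ is $\fA$-independent by Theorem~\ref{thm:A}.

In the second case each $\Phi_H(h)$ is nilpotent, since the Sylow subgroups of $\Sy_4$ cover the group and are intersections of maximal subgroups. If $h$ and $k$ are $V$-linked, then $h=k=1$. The other modules with $\delta>0$ have order $3$ or $4$, and their non-zero vectors have maximal stabilisers. As $\Phi(G)=1$, Theorem~\ref{thm:N} shows that $G$ is $\fN$-independent.
\end{eg}

The next result completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
Let $H$ be any finite group, let $p$ be a prime with $p\equiv1\pmod{|H|}$, and let $W:=(\FF_pH)^4$. Then $G:=W\rtimes H$ is $\fU$-independent.
\end{prop}

\begin{proof}
Let $x=wh$ and $y=w'k$, and suppose that $k\notin\gen h$. The sum in $\FF_pH$ of the elements of $\gen h$ is fixed by $h$ but not by $k$. By Maschke's theorem, some irreducible module $V$ has a vector $v$ with the same property. Of the $|V|^4$ maps $\phi\in\Hom_H(W,V)$, at least $|V|^2$ vanish at both $w$ and $w'$. Among these are two non-zero maps with different kernels. For each of the two, the derivation $(\phi,0)$ defines a primitive affine action of $G$ on $V$. The stabiliser of $v$ contains $x$ but not $y$, and its core meets $W$ in $\ker\phi$.

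If also $h\notin\gen k$, then by symmetry $x$ and $y$ are not nested, so they are independent by Lemma~\ref{lem:crit}(ii). Every dependent pair therefore lies in $W\gen g$ for some $g\in H$. This group is supersoluble, because $g$ is diagonalisable over $\FF_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} M. Aschbacher and R. Guralnick. Some applications of the first cohomology group. \emph{J. Algebra}, 90:446--460, 1984.

\bibitem{bt} M. Bianchi and M. C. Tamburini Bellani. Sugli IM-gruppi finiti e i loro duali. \emph{Istit. Lombardo Accad. Sci. Lett. Rend. A}, pages 429--436, 1977.

\bibitem{cam} P. J. Cameron. Graphs defined on groups. \emph{Int. J. Group Theory}, 11:53--107, 2022.

\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, and R. A. Wilson. \emph{Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{dlp} H. Dietrich, M. Lee, and T. Popiel. The maximal subgroups of the Monster. arXiv:2304.14646.

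\bibitem{dmt} L. Di Martino and M. C. Tamburini. On the solvability of finite IM-groups. \emph{Istit. Lombardo Accad. Sci. Lett. Rend. A}, 115:235--242, 1981.

\bibitem{dh} K. Doerk and T. Hawkes. \emph{Finite soluble groups}. De Gruyter, Berlin, 1992.

\bibitem{flt} P. Fleischmann, W. Lempken, and P. H. Tiep. Finite $p'$-semiregular groups. \emph{J. Algebra}, 188:547--579, 1997.

\bibitem{flnr} S. D. Freedman, A. Lucchini, D. Nemmi, and C. M. Roney-Dougal. Finite groups satisfying the independence property. \emph{Internat. J. Algebra Comput.}, 33(3):509--545, 2023. Numbering follows arXiv:2208.04064.

\bibitem{gk} R. M. Guralnick and W. M. Kantor. Probabilistic generation of finite simple groups. \emph{J. Algebra}, 234:743--792, 2000.

\bibitem{ind} A. Lucchini. The independence graph of a finite group. \emph{Monatsh. Math.}, 193:845--856, 2020.

\bibitem{cim} A. Lucchini. Finite groups in which every cyclic subgroup is the intersection of maximal subgroups. arXiv:2508.04473, 2025.

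\bibitem{mt} G. Malle and D. Testerman. \emph{Linear algebraic groups and finite groups of Lie type}. Cambridge University Press, 2011.

\bibitem{men} F. Menegazzo. Gruppi nei quali ogni sottogruppo \`e intersezione di sottogruppi massimali. \emph{Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Nat. (8)}, 48:559--562, 1970.

\bibitem{wei} T. S. Weigel. Generation of exceptional groups of Lie type. \emph{Geom. Dedicata}, 41:63--87, 1992.

\bibitem{wil} R. A. Wilson. Maximal subgroups of sporadic groups. arXiv:1701.02095, 2017.

\end{thebibliography}
\end{document}
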